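# On the convergence of the layer-KKR method for interpenetrating layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish a sharp convergence criterion for the layer Korringa-Kohn-Rostoker method, common to electron, electromagnetic and elastic waves. The method retains multipoles with $\ell\le L$ and beams with $|\mathbf g|\le K$. For disjoint spheres of radius $a$ in planes a distance $d<2a$ apart, it converges exponentially if $Ka/L$ stays above and away from the root $t_*>1$ of $(1+\ln t)/t=d/2a$. This constant cannot be lowered for any of the three fields: the truncation otherwise creates false modes or false resonances, and the method diverges for generic radii. An explicit weighting of the evanescent beams gives exponential convergence with no relation between the cutoffs.

*Keywords:* Multiple scattering; Layer-KKR method; Evanescent waves; Photonic crystals; Phononic crystals

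## 1. Introduction

The Korringa-Kohn-Rostoker (KKR) method [1] describes a wave by its multipole coefficients about each scatterer. Its layer version (LKKR) [2] uses multipoles within a plane of scatterers and passes the wave between planes as a finite set of diffracted beams. It has been carried over from electron diffraction to photonic [3] and phononic [4] crystals, and Modinos, Stefanou, Psarobas and Yannopapas [5] gave a formulation common to the three fields. Its two cutoffs, $\ell\le L$ and $|\mathbf g|\le K$, are chosen by trial [6]. The beam expansion is justified when a plane separates successive layers, but dense structures have no such plane. The (111) layers of an fcc crystal of spheres, for example, interpenetrate once the filling fraction exceeds about 40%. In electron diffraction, closely spaced planes are often merged into a composite layer [7].

Rigorous results have concerned the multipole cutoff. Spectral convergence is known for finite sets of cylinders [8], for muffin-tin KKR [9] and, recently, for finite sets of acoustic spheres [10]. The interplay of the two cutoffs has been studied numerically by Egel et al. and Theobald et al. [11] for non-spherical particles that can be separated by a plane. They proposed a phenomenological *upper* limit on the plane-wave cutoff. Dependence on a ratio of cutoffs is also familiar in mode matching [12]. We know of no convergence theorem for LKKR with interpenetrating layers.

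Our purpose is to supply one for the whole formalism of Ref. [5]. We obtain a *lower* limit on $K/L$ that ensures convergence (Theorem 1), prove that it is sharp (Theorem 2), and modify the method so that no limit is needed (Theorem 3).

## 2. Multipole content of an evanescent wave

We consider a homogeneous, isotropic, lossless host at a real frequency. It has one wave number $q>0$ for electron and electromagnetic (EM) waves, and two, $q_t$ and $q_l$, for elastic waves. Its Green function is

$$G=\sum_\nu \mathsf D_\nu(-i\nabla)\,\frac{e^{iq_\nu r}}{4\pi r}.$$

Here $\mathsf D=1$ for electrons and $\mathsf D(\mathbf Q)=I-\mathbf{QQ}/q^2$ for EM waves. For elastic waves, with shear modulus $\mu$, we have $\mathsf D_t=(I-\mathbf{QQ}/q_t^2)/\mu$ and $\mathsf D_l=\mathbf{QQ}/\mu q_t^2$.

The Bloch sum of $G$ over a plane lattice $\{\mathbf R\}$ of cell area $A$ is

$$G_{\mathbf k}(\mathbf r)=\sum_{\mathbf g,\nu}\frac{\mathsf D_\nu(\mathbf Q^\pm)}{2A\kappa}\,e^{i\mathbf Q^\pm\cdot\mathbf r},\qquad \pm z>0, \tag{1}$$

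where $\mathbf p=\mathbf k+\mathbf g$, $\kappa=(p^2-q_\nu^2)^{1/2}$ and $\mathbf Q^\pm=(\mathbf p,\pm i\kappa)$. We fix the real vector $\mathbf k$ and assume that no $\kappa$ vanishes. A beam is *closed* if $\kappa>0$ and *open* if $\kappa=-i|\kappa|$.

We write $\mathsf D_\nu(\mathbf Q^\pm)=\sum\mathbf e\,\mathbf e^T$, summed over the $s$, $p$ or longitudinal polarizations as appropriate, and put $w^\pm=\mathbf e\,e^{i\mathbf Q^\pm\cdot\mathbf r}$. Then $|\mathbf e|\le C(1+p)$ and $\kappa=|\mathbf g|+O(1)$. Throughout, $C$ and $c$ denote positive constants independent of $L$, $K$ and $\mathbf g$.

A *regular wave* is a solution of the host equation in a ball. Let $\mathcal H$ be the space of regular waves in $|\mathbf r|<a$, with the $L^2$ or the $H^1$ norm. Let $\Pi=\Pi_L$ be the orthogonal projection on total angular momentum $\ell\le L$, and define

$$f(t)=1\quad(0\le t\le1),\qquad f(t)=\frac{1+\ln t}{t}\quad(t\ge1).$$

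The function $f$ decreases strictly from 1 to 0 for $t\ge1$.

For a closed beam, we use the expansion

$$e^{i\mathbf Q\cdot\mathbf r}=\sum_\ell i^\ell(2\ell+1)\,j_\ell(qr)\,P_\ell(\mathbf Q\cdot\hat{\mathbf r}/q).$$

The argument of $P_\ell$ lies in the ellipse with semi-axes $p/q$ and $\kappa/q$, so Laplace's integral gives $|P_\ell|\le(2p/q)^\ell$. Since $|j_\ell(x)|\le x^\ell/(2^\ell\ell!)$ for $x\ge0$, the $\ell$th term is at most $(2\ell+1)(pa)^\ell/\ell!$.

Multiplication by a constant vector changes the angular momentum by at most one. Hence $\Pi w^\pm$ and its gradient involve only the terms with $\ell\le L+2$, and

$$\|\Pi w^\pm\|\le C(1+p)^c\sum_{\ell\le L}\frac{(pa)^\ell}{\ell!}.$$

With $x=pa$, the sum is at most $e^x$, and it is at most $(ex/L)^L$ when $x\ge L$. The function $xf(x/L)$ has slope at most one, so we may replace $p$ by $|\mathbf g|$:

$$\|\Pi_Lw^\pm\|\le C(1+|\mathbf g|)^c\exp\big[\,|\mathbf g|\,a\,f(|\mathbf g|a/L)\big]. \tag{2}$$

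Thus a truncated sphere meets a beam with the effective radius $af(|\mathbf g|a/L)$.

We also need two standard properties. Both follow from the spherical-wave expansion and the estimate $j_\ell(x)=x^\ell[1+O(1/\ell)]/(2\ell+1)!!$, which is uniform for bounded complex $x$.

**(A)** Let $\phi$ solve the Helmholtz equation in a ball of radius $r$. Then $\phi(0,0,\zeta)$ continues holomorphically to $|\zeta|<r$ and is bounded by $C\|\phi\|_{L^2}$ on each smaller disc. In particular, $|\partial_z^m\phi(0)|\le C\,m!\,r'^{-m}\|\phi\|_{L^2}$ for $r'<r$.

**(B)** If $u$ is regular and bounded in a ball of radius $a'>a$, then $\|(1-\Pi_L)u\|\le C\theta^L\sup|u|$ for any $\theta>a/a'$. For vector fields one applies the scalar estimate to the Cartesian components of the longitudinal and transverse parts.

## 3. Multiple scattering in a slab

We consider $N\ge2$ layers of spheres of radius $a$, centred at $\mathbf x_j+\mathbf R$, with heights $z_1<\dots<z_N$. Let $d$ be the least spacing $z_{j+1}-z_j$ and $R_0$ the least distance between two centres. We assume $R_0>2a$.

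Each sphere contains a scatterer, which responds to a regular wave $u$ with a source $b=Tu\in\mathcal H$. This source radiates the field $\langle G(\mathbf r-\cdot)^\dagger,b\rangle$. We assume only that $T$ is bounded, as it is when the single-scatterer problem is well posed in the energy norm. The scatterers may be non-spherical, absorbing, and different in different layers.

Let $\Omega^{ij}$ be the operator with kernel $G_{\mathbf k}(\mathbf x_i-\mathbf x_j+\mathbf y-\mathbf y')$, from which $G(\mathbf y-\mathbf y')$ is subtracted if $i=j$. Let $W$ map the amplitudes $\alpha$ of the open beams $(2A|\kappa|)^{-1/2}w^\pm$ to their values in the $N$ spheres. The exciting field $u\in\mathcal H^N$ and the scattering matrix are given by

$$u=W\alpha+\Omega Tu,\qquad S=I+iW^\dagger T(I-\Omega T)^{-1}W. \tag{3}$$

The kernel of $\Omega$ is a regular wave in either variable up to radius $R_0-a$. By (B), $\Omega$ is compact, and for any fixed $\theta$ with $a/(R_0-a)<\theta<1$,

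$$\|\Omega-\Pi\Omega\Pi\|+\|(1-\Pi)W\|\le C\theta^L. \tag{4}$$

We call the slab *regular* if it has no bound mode at the given frequency and $\mathbf k$. Then $I-\Omega T$ is injective, and hence invertible.

The LKKR method evaluates $\Pi\Omega^{jj}\Pi$ exactly and couples the layers through the beams with $|\mathbf g|\le K$, which we take to include all open beams. The amplitude of a beam arriving at a layer is the external amplitude plus the amplitudes emitted by the layers behind it. Eliminating these amplitudes gives

$$u_{L,K}=\Pi W\alpha+(\Pi\Omega\Pi-E)\,Tu_{L,K}, \tag{5}$$

with outgoing amplitudes $S_{L,K}\,\alpha=\alpha+iW^\dagger\Pi Tu_{L,K}$. The usual stacking recursions are ways of solving this system.

The operator $E$ contains the omitted beams. It is Hermitian, with $E^{jj}=0$ and

$$E^{ij}=\sum_{|\mathbf g|>K}\sum_{\nu,\mathbf e}\frac{e^{i\mathbf Q^+\cdot(\mathbf x_i-\mathbf x_j)}}{2A\kappa}\,|\Pi w^+\rangle\langle\Pi w^-|,\qquad i>j. \tag{6}$$

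This holds even when $d<2a$. Indeed, for $|\mathbf y|,|\mathbf y'|<d/2$ the series (1) can be inserted in the kernel and projected term by term. Both sides are then finite combinations of the same products of spherical waves, so they agree everywhere.

## 4. Truncation of the interlayer coupling

Suppose that $Ka/L\ge t$, where $2af(t)<d$. Since $f$ is non-increasing, Eqs. (2) and (6) give

$$\|E\|\le C\sum_{|\mathbf g|>K}|\mathbf g|^c\,e^{-|\mathbf g|[d-2af(t)]}\le Ce^{-\gamma K} \tag{7}$$

for any fixed $\gamma$ with $0<\gamma<d-2af(t)$. By Eqs. (4) and (7), the operator in Eq. (5) differs from $I-\Omega T$ by $O(\theta^L+e^{-\gamma K})$ in norm. A Neumann series yields our first result.

**Theorem 1.** *Let the slab be regular and let $2af(t)<d$. For all sufficiently large $L$ and $K$ with $Ka/L\ge t$, Eq. (5) is uniquely solvable and, for $|\alpha|=1$,*

$$\|u_{L,K}-u\|+\|S_{L,K}-S\|\le C\big(\theta^L+e^{-\gamma K}\big).$$

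For $d>2a$ we may take $t=0$, so the cutoffs are independent. For $d<2a$ the condition is $t>t_*$, where

$$\frac{1+\ln t_*}{t_*}=\frac d{2a},\qquad t_*>1. \tag{8}$$

The threshold does not depend on the field, the frequency, the materials or the lateral shifts. As an fcc crystal approaches close packing, $t_*$ tends to about 2.18, 2.94 and 5.36 for (111), (001) and (110) layers, respectively.

We next show that the exponent in Eq. (7) is attained. The terms of Eq. (6) have different phases and might cancel, so we isolate one of them.

Let $K<K'$ be consecutive values of $|\mathbf g|$, and let $K\to\infty$ with $Ka/L\to t<\infty$. Choose $j$ with $z_{j+1}-z_j=d$, and let $\Sigma$ be the difference between the blocks $E^{j+1,j}$ for the two cutoffs. It contains the $n+1$ vectors of the shell $|\mathbf g|=K'$.

We count these by Jarník's argument [13]. Three of them span a triangle whose area is bounded below and equals the product of its sides divided by $4K'$. An arc containing three therefore has length at least $cK^{1/3}$, and $n=O(K^{2/3})$.

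Fix $\mathbf g_0$ in the shell. For a regular wave $u$, put $\phi=u$ in the scalar case and $\phi=(\nabla\times u)_z$ in the vector cases. Then $\phi$ solves a scalar Helmholtz equation, and it vanishes for longitudinal and $p$-polarized beams. Define the functional

$$\varphi(u)=\Big[\partial_z^m\prod_{\mathbf g\ne\mathbf g_0}\hat{\mathbf n}_{\mathbf g}\cdot(-i\nabla_\parallel-\mathbf k-\mathbf g)\,\phi\Big](0),\qquad m=\lfloor\min(Ka,\,L-n-2)\rfloor,$$

where the product runs over the shell and $\hat{\mathbf n}_{\mathbf g}$ is the unit vector along $\mathbf g_0-\mathbf g$. It has three properties.

1. It contains at most $L-1$ derivatives of $u$. The Cartesian components of $(1-\Pi)u$ have orbital momentum at least $L$ and vanish to order $L$ at the origin. Hence $\varphi\circ\Pi=\varphi$.

2. It annihilates every beam of the shell except the scalar or $s$-polarized beams $w_0^\pm$ belonging to $\mathbf g_0$. For these, $|\varphi(w_0^\pm)|\ge c^{\,n+1}\kappa^m$.

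3. For any $a'<a$, we have $\|\varphi\|\le m!\,a'^{-m}e^{o(K)}$. To see this, apply the $n$ factors in turn, shrinking the ball each time by $(a-a')/3n$. By the interior gradient estimate, each factor costs at most $CK$ in $L^2$ norm, and $(CK)^n=e^{o(K)}$. Then use (A).

We have $m/Ka\to\min(1,1/t)$. Stirling's formula, followed by $a'\to a$, gives

$$\|\Pi w_0^\pm\|\ge\frac{|\varphi(w_0^\pm)|}{\|\varphi\|}\ge e^{Kaf(t)-o(K)}.$$

Only one term survives in $\varphi\circ\Sigma$, so

$$\|\Sigma\|\ge\frac{e^{-\kappa d}}{2A\kappa}\,\frac{|\varphi(w_0^+)|}{\|\varphi\|}\,\|\Pi w_0^-\|.$$

Consequently, for at least one of any two consecutive beam cutoffs,

$$\|E^{j+1,j}\|\ge\exp\{K[2af(t)-d]-o(K)\}. \tag{9}$$

For $t<t_*$ the omitted coupling is exponentially large.

## 5. Spurious modes of layered systems

A large error in the matrix need not spoil the solution, so we now examine what the method predicts. We consider lossless homogeneous spheres with a real contrast $v\ne0$:

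- a square well or barrier of height $V$ for a particle of mass $m_0$, with $v=-2m_0V/\hbar^2$;
- a relative permittivity $\epsilon>0$, with $v=q^2(\epsilon-1)$;
- a change $\Delta\rho$ of mass density, with $v=\omega^2\Delta\rho$.

Let $G_B$ be the operator with kernel $G$ on the square-integrable fields in one sphere. With the $L^2$ norm on $\mathcal H$, the matrix $T$ is the compression of $(v^{-1}-G_B)^{-1}$ to $\mathcal H$. Since $G_B$ commutes with $\Pi$, Eqs. (3) and (5) are equivalent to $Mb=W\alpha$ and $M_{L,K}b=\Pi W\alpha$, where $b$ is now the volume source and

$$M=v^{-1}-G_B-\Omega,\qquad M_{L,K}=\Pi M\Pi+E.$$

The second operator acts on the range of $\Pi$. Equation (1) gives $M-M^\dagger=-iWW^\dagger$. Thus $S$ and $S_{L,K}$ are unitary whenever they are defined, and a null vector of $M_{L,K}$ is a non-radiating mode.

We vary $a$ with the centres fixed, and rescale each sphere to unit radius. With $\sigma=\operatorname{sgn}v$,

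$$\sigma M=M_0+\text{compact},\qquad M_0\ge c>0, \tag{10}$$

where $M_0$ is independent of $a$ and commutes with $\Pi$.

For electron and elastic waves $G$ is weakly singular and $M_0=1/|v|$. For EM waves, $G_B=-q^{-2}\mathsf N+\text{compact}$, where $\mathsf N$ is the projection on gradient fields compressed to the sphere, so that $0\le\mathsf N\le1$. Then $M_0=\sigma q^{-2}[(\epsilon-1)^{-1}+\mathsf N]$, which is positive definite both for $\epsilon>1$ and for $0<\epsilon<1$.

The compact parts of $M$ and $M_{L,K}$ are analytic in $a<R_0/2$ and vanish as $a\to0$. By the analytic Fredholm theorem, each operator is singular only at isolated radii.

We first reduce the problem to a Hermitian one. Let $U$ be a unitary matrix on the open beams, without the eigenvalue 1, and put

$$\Xi=i(U+I)(U-I)^{-1},\qquad H=\sigma\big[\tfrac12(M+M^\dagger)-\tfrac12W\Xi W^\dagger\big],\qquad H_{L,K}=\Pi H\Pi+\sigma E.$$

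If $Hb=0$, then $Mb=W\alpha$ with $\alpha=\frac12(\Xi-i)W^\dagger b$. The outgoing amplitudes are

$$\alpha+iW^\dagger b=\tfrac12(\Xi+i)W^\dagger b=U\alpha.$$

Hence, if $H$ is singular, either $M$ is singular or $S\alpha=U\alpha$ for some $\alpha\ne0$. The same holds for the truncated operators.

Fix $\varepsilon>0$ and a regular radius $a_0\in(d/2,R_0/2)$. Take $U=-e^{i\beta}S(a_0)$, with $\beta$ small and such that 1 is not an eigenvalue. Then $H(a_0)$ is invertible. Choose $a_1<a_0<a_2$ within $\varepsilon$ of $a_0$ so that, throughout $[a_1,a_2]$:

- $M$ and $H$ are invertible;
- $|(S(a)-U)\alpha|>(2-\varepsilon)|\alpha|$ for all $\alpha\ne0$.

By Eq. (10), $H$ has a finite number $r$ of negative eigenvalues, constant on this interval.

Put $\tau=t_*(a_0)/a_0$. The function $2af(\tau a)=2(1+\ln\tau a)/\tau$ increases with $a$ and equals $d$ at $a_0$. After shortening the interval, we have

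$$2a_1f(\tau a_1)<d<2a_2f(\tau a_2)<2d. \tag{11}$$

For each large $L$, choose $K=\tau L+O(1)$ so that Eq. (9) holds at $a_2$. We count the negative eigenvalues of $H_{L,K}$ at the two ends.

At $a_1$, we have $H\ge c$ on a subspace of codimension $r$, while $\|E\|\to0$ by Eq. (7). Thus $H_{L,K}$ has at most $r$ negative eigenvalues.

At $a_2$, there are a fixed $\ell_0$ and an $r$-dimensional subspace $Y$ of the range of $\Pi_{\ell_0}$ on which $H\le-c$. By Eq. (2), $\|\Pi_{\ell_0}w^\pm\|$ grows only polynomially with $|\mathbf g|$. Equation (6) then gives

$$\|E|_Y\|\le C\sum_{|\mathbf g|>K}|\mathbf g|^{c}\,e^{-|\mathbf g|[d-a_2f(Ka_2/L)]}\to0,$$

by the last inequality of (11).

The diagonal blocks of $E$ vanish. Combining the leading singular vectors of $E^{j+1,j}$ with a suitable relative sign, we obtain from Eq. (9) a unit vector $x$ with $\sigma\langle x,Ex\rangle\le-e^{cL}$. For $y\in Y$, complex $\xi$ and large $L$,

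$$\langle y+\xi x,H_{L,K}(y+\xi x)\rangle\le-\tfrac c2\|y\|^2+C\|y\||\xi|-(e^{cL}-C)|\xi|^2.$$

This form is negative definite, so $H_{L,K}(a_2)$ has at least $r+1$ negative eigenvalues.

An eigenvalue must therefore cross zero between $a_1$ and $a_2$. At that radius, either $M_{L,K}$ is singular or $\|S_{L,K}-S\|>2-\varepsilon$.

A similar argument applies at a fixed radius and any ratio $Ka/L\to t<t_*$. Take $U=-I$ and $v_0$ small, so that $H>0$ and $S=I+O(v_0)$ for $0<|v|\le v_0$. By Eq. (9), $H_{L,K}$ has a negative eigenvalue at $|v|=v_0$ for large cutoffs. At the same cutoffs it is positive as $v\to0$. It is therefore singular at an intermediate contrast.

Finally, we pass to a fixed structure. Let $\mathcal X$ be the Hilbert space of $N$-tuples of waves regular in a fixed ball of radius larger than $R_0$. Consider on $\mathcal X$ the response form $\mathcal R_{L,K}(u',u)=\langle u',M_{L,K}^{-1}\Pi u\rangle$ and its exact counterpart $\mathcal R$.

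Let $O_n$ be the set of regular radii for which there are cutoffs with the following properties:

- $L\ge n$ and $|Ka/L-t_*(a)|<1/n$;
- $M_{L,K}$ is invertible;
- $\|S_{L,K}-S\|>1$ or $\|\mathcal R_{L,K}\|>n$.

This set is open. The crossings found above show that it is dense, provided $\|\mathcal R_{L,K}\|$ is unbounded near a singular radius. That is so because $v^{-1}-G_B$ is invertible and the remainder of $M_{L,K}$ acts within the finite-dimensional space $\Pi\mathcal H^N$. The compression of $M_{L,K}^{-1}$ to that space must then blow up.

By Baire's theorem, $\bigcap_n O_n$ is a dense $G_\delta$ set. For a radius in it, pointwise convergence $\mathcal R_{L,K}\to\mathcal R$ along the corresponding cutoffs is impossible. It would imply both $S_{L,K}\to S$ and, by uniform boundedness, a bound on $\|\mathcal R_{L,K}\|$. We have proved the following.

**Theorem 2.** *Consider any of the three kinds of homogeneous spheres, with $d<2a<R_0$.*

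*(i) Let $a_0$ be a regular radius and $\varepsilon>0$. For every sufficiently large $L$ there are a cutoff $K=t_*(a_0)L/a_0+O(1)$ and a regular radius within $\varepsilon$ of $a_0$ at which the method either has a false bound mode or gives $\|S_{L,K}-S\|>2-\varepsilon$.*

*(ii) Let $K\to\infty$ with $Ka/L\to t<t_*$, and let $v_0$ be small. Eventually, for one of any two consecutive beam cutoffs, there is a contrast $0<|v|<v_0$ at which the method has a false bound mode or $S_{L,K}$ has the eigenvalue $-1$, although $S=I+O(v_0)$.*

*(iii) For a dense $G_\delta$ set of radii, there are fixed waves $u,u'\in\mathcal X$ and cutoffs $L,K\to\infty$, with $Ka/L\to t_*$, along which $\mathcal R_{L,K}(u',u)$ does not converge to $\mathcal R(u',u)$.*

Theorem 1 is therefore false for every $t<t_*$. The error in (i) is essentially the largest possible, since both matrices are unitary. When all beams are closed, the false modes are guided waves. The theorem does not assert that every calculation below the threshold is inaccurate.

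## 6. Bulk systems

We now take an infinite crystal of the same spheres, with identical layers a distance $d$ apart and a real Bloch phase $\vartheta$ per layer. We exclude the finitely many phases of the free waves. The operator $M(\vartheta)$, formed with the three-dimensional Bloch Green function, is Hermitian and satisfies Eq. (10).

Summing the geometric series of each retained beam, we find that the LKKR secular operator is

$$\Pi M(\vartheta)\Pi+E(\vartheta),\qquad E(\vartheta)=\sum_{n\ne0}e^{in\vartheta}E^{0n}.$$

The bound (7) holds for $E(\vartheta)$, as does the estimate on $Y$, because the sums over $n$ converge geometrically.

Suppose that the frequency lies in a gap for the given $\mathbf k$ and $a=a_0$. Fix four admissible phases differing by multiples of $\pi/2$, and choose $a_1$ and $a_2$ as before, with $M$ invertible at these phases throughout the interval. By (11), the terms with $|n|\ge2$ tend to zero at $a_2$.

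The remaining part, $Z(\vartheta)=e^{i\vartheta}E^{01}+\text{h.c.}$, satisfies

$$Z(\vartheta)-iZ(\vartheta+\pi/2)=2e^{i\vartheta}E^{01},\qquad Z(\vartheta+\pi)=-Z(\vartheta).$$

By Eq. (9), $\sigma E(\vartheta)$ has an exponentially large negative eigenvalue at one of the four phases. The counting argument of Section 5 applies unchanged.

Thus, for every large $L$, there are $K=t_*(a_0)L/a_0+O(1)$ and a radius near $a_0$ at which the LKKR secular equation predicts a propagating Bloch wave that the crystal does not possess.

## 7. Filtered coupling of layers

The restriction on $K/L$ arises because the series (1) diverges for points below the emitting plane. We remove it by summing this series in the manner of Borel and Mittag-Leffler, as adapted to Dirichlet series by Hardy and M. Riesz [14].

We return to the general scatterers of Section 3 and put

$$\eta=R_0-2a,\qquad \delta=\eta/2,\qquad h=\max(2a-d,0)+\eta,\qquad \lambda=\tfrac12\delta K\,e^{-1-h/\delta}.$$

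The amplitude of each closed beam *emitted* by a layer is multiplied by

$$\chi(\kappa)=\frac1{\Gamma(\delta\kappa)}\int_0^\lambda s^{\delta\kappa-1}e^{-s}\,ds=\frac1{2\pi i}\int_{\operatorname{Re}\xi=\xi_0}\frac{e^{\lambda\xi}}{\xi}\,(1+\xi)^{-\delta\kappa}\,d\xi,\qquad\xi_0>0. \tag{12}$$

Open beams, and beams that merely pass through a layer, are left unchanged. The matrix sizes and the stacking recursion are the same as before. In Eq. (5), each retained interlayer term acquires one factor $\chi$.

Take $i>j$; the case $i<j$ is its mirror image. Let $X$ be the set of points within $\eta/10$ of some $\mathbf x_i-\mathbf x_j+\mathbf y-\mathbf y'$ with $|\mathbf y|,|\mathbf y'|\le a$. Raising the upper layer increases its distance from every centre of the lower one. Hence, for $\mathbf r=(\boldsymbol\rho,z)\in X$,

$$|\mathbf r+s\hat{\mathbf z}-\mathbf R|\ge0.9\eta\quad(s\ge0),\qquad z+h\ge0.9\eta. \tag{13}$$

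For each $\nu$, let $F$ be the scalar Bloch Green function minus its upward open beams. It solves the Helmholtz equation away from the lattice points, and for $z>0$,

$$F(\boldsymbol\rho,z)=\sum_{\rm closed}\frac{e^{i\mathbf p\cdot\boldsymbol\rho-\kappa z}}{2A\kappa}. \tag{14}$$

By (A) and Eq. (13), $F(\boldsymbol\rho,z+\zeta)$ is holomorphic for $\zeta$ within $0.9\eta$ of the positive real axis. This region contains the half-strip

$$\operatorname{Re}\zeta\ge-\delta\ln2,\qquad|\operatorname{Im}\zeta|\le\pi\delta/2,$$

because $\delta(\ln^22+\pi^2/4)^{1/2}<0.86\eta$.

On the half-strip, $|F|\le Ce^{-\kappa_0\operatorname{Re}\zeta}$ uniformly on $X$, where $\kappa_0$ is the least $\kappa$ of a closed beam. This follows from Eq. (14) for large $\operatorname{Re}\zeta$ and from (A) otherwise.

Choose $\xi_0$ with $\delta\ln(1+\xi_0)\ge h$. Absolute convergence allows us to sum Eq. (12) under the integral:

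$$\sum_{\rm closed}\chi(\kappa)\frac{e^{i\mathbf p\cdot\boldsymbol\rho-\kappa z}}{2A\kappa}=\frac1{2\pi i}\int_{\operatorname{Re}\xi=\xi_0}\frac{e^{\lambda\xi}}{\xi}\,F\big(\boldsymbol\rho,\,z+\delta\ln(1+\xi)\big)\,d\xi.$$

The function $\delta\ln(1+\xi)$ maps $\operatorname{Re}\xi\ge-\frac12$ into the half-strip, and the integrand decays as $|\xi|^{-1-\delta\kappa_0}$. We may therefore move the contour to $\operatorname{Re}\xi=-\frac12$. The residue at the origin is $F(\mathbf r)$, and the remaining integral is $O(e^{-\lambda/2})$.

For large $K$, the omitted beams have $\kappa\ge K/2$, so

$$\chi(\kappa)\le\frac{\lambda^{\delta\kappa}}{\Gamma(\delta\kappa+1)}\le\Big(\frac{e\lambda}{\delta\kappa}\Big)^{\delta\kappa}\le e^{-h\kappa}.$$

By Eq. (13), they contribute $O(Ke^{-0.9\eta K})$, which is also $O(e^{-\lambda/2})$.

The finite weighted sum thus approximates $F$ on $X$ to within $Ce^{-\lambda/2}$. The difference solves the Helmholtz equation, so its derivatives obey the same bound in the interior of $X$. Applying $\mathsf D_\nu(-i\nabla)$, we find that the filtered coupling differs from $\Omega$ by $O(e^{-\lambda/2})$ in operator norm, before any multipole truncation. Equation (4) and a Neumann series give our last result.

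**Theorem 3.** *For any regular slab of disjoint spheres and each of the three fields, the filtered LKKR equations are uniquely solvable for all sufficiently large $L$ and $K$, whatever their ratio, and*

$$\|S^{\chi}_{L,K}-S\|\le C\big(\theta^L+e^{-\lambda/2}\big),$$

*where $\lambda$ is the fixed positive multiple of $K$ defined above.*

The estimate of the kernel used the geometry only through Eq. (13). It therefore also holds for disjoint particles of arbitrary shape, even with overlapping circumscribing spheres, provided each layer can be lifted vertically without touching those below it. One takes for $\eta$ the least distance during the lift, and for $h$ the depth of overlap plus $\eta$. If the single-layer matrices are known exactly and the slab is regular, their filtered stacking converges exponentially in $K$.

These results refer to exact arithmetic, and their constants may depend on the number of layers. The rate guaranteed by Theorem 3 deteriorates rapidly as the gap $\eta$ closes. For nearly touching spheres, the unfiltered method with $Ka/L>t_*$ has the better bound.
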